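\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{aistatement}{AI statement}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the Hankel $b$-function formula]
{A short proof of the formula for the Bernstein--Sato polynomial of the
Hankel determinant}
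\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_m=\det(x_{i+j})_{0\leq i,j\leq m-1}$.  We give a short proof of Lin's
formula for the Bernstein--Sato polynomial of $f_m$.  Euler's identity shows
that the roots of $b_{f_m}/b_{f_{m-1}}$ are simple and at most $-2+1/m$.  An
argument of Segal and Selby on spaces of rational functions shows that there
are at most $\varphi(m)$ of them.  An integral over positive definite Toeplitz
matrices, computed one disc at a time, produces $\varphi(m)$ roots.  The proof
needs no nearby cycles, perverse sheaves, secant resolution, or Selberg-type
integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a nonconstant complex polynomial in $N$ variables, and write $D$
for the Weyl algebra in these variables.  By a theorem of Bernstein
\cite{Bernstein}, there is an identity
\begin{equation}\label{eq:bernstein}
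 Q(s)f^{s+1}=b(s)f^s,\qquad Q(s)\in D[s],\quad 0\neq b(s)\in\C[s].
\end{equation}
The monic $b(s)$ of least degree is the \emph{Bernstein--Sato polynomial}, or
$b$-function, $b_f(s)$.  We are concerned with the Hankel determinant
\[
 f_m(x)=\det H_m(x),\qquad H_m(x)=(x_{i+j})_{0\leq i,j\leq m-1},
\]
a form of degree $m$ in $N=2m-1$ variables.  Its $b$-function was found by
Lin \cite[Theorem 1.1]{Lin}, and our purpose is to prove that result by
simpler means.

\begin{theorem}[Lin]\label{thm:main}
If $m\geq1$, then
\begin{equation}\label{eq:main}
b_{f_m}(s)
=(s+1)\prod_{q=2}^{m}
\Biggl[\Bigl(s+2-\frac1q\Bigr)
\prod_{\substack{1\leq k\leq q-2\\(k,q)=1}}
\Bigl(s+2+\frac{k}{q}\Bigr)\Biggr].
\end{equation}
This polynomial has no repeated root, and its degree is
$1+\sum_{q=2}^m\varphi(q)$, where $\varphi$ is the totient function.
\end{theorem}

We abbreviate $b_{f_m}$ to $b_m$.  Denominators of rational numbers are
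always taken in lowest terms.  For $q\geq1$ put
\[
 \cR_q=\Bigl\{\alpha\in\Q:\ \alpha\text{ has denominator }q,\quad
 2-\frac1q\leq\alpha<3-\frac1q\Bigr\}.
\]
These sets are disjoint, $|\cR_q|=\varphi(q)$, and $\cR_1=\{1\}$.  The whole
theorem therefore amounts to the equality
\begin{equation}\label{eq:main-short}
 b_m(s)=\prod_{q=1}^m\ \prod_{\alpha\in\cR_q}(s+\alpha).
\end{equation}

The only earlier proof known to us is Lin's, and it has three large
components.  The first is Brogan's theorem that the nearby cycles of $f_m$ are
intersection complexes of rank-one local systems \cite{Brogan}.  Through the
Riemann--Hilbert correspondence and a theorem of Wu \cite{Wu}, it allows at
most one root, a simple one, in each class modulo $\Z$.  The second is a zeta
integral over real positive definite Hankel matrices, which Gauss--Radau
quadrature turns into a Morris integral.  The third is Lichtin's bound
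\cite{Lichtin} for Bertram's resolution of secant varieties \cite{Bertram},
which locates the roots detected by the integral.

We keep Lin's plan of inducting on $m$, finding the new roots from the poles of
a Laplace integral, and fixing their position by an inequality.  All three
components are replaced.  Away from the origin, $f_m$ is locally a unit times
$f_{m-1}$.  Hence $v_m=b_m/b_{m-1}$ is the minimal polynomial of $s$ on a
$D$-module supported at a single point, and we study this quotient directly.
\begin{enumerate}[label=\textup{(\alph*)}]
\item By Euler's identity, the roots of $v_m$ are simple and at most $-N/m$.
This takes the place of the resolution and of Lichtin's bound.
\item The number of roots of $v_m$ in a class modulo $\Z$ is at most the
dimension of one twisted cohomology group of $\{f_m\neq0\}$.  That group is
easy to compute once $f_m$ is written as a resultant.  This takes the place of
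the nearby-cycle theorems.
\item With its columns reversed, $H_m$ is a Toeplitz matrix.  The positive
definite Hermitian Toeplitz matrices form an iterated disc bundle over a
half-line, so the zeta integral for this real form is elementary.  This takes
the place of quadrature and of the Morris integral.
\end{enumerate}

Each ingredient has a precedent.  The local reduction from $f_m$ to $f_{m-1}$
is in \cite[Lemma 3.1 and Corollary 3.2]{Brogan}; see also \cite{Doan}.  The
bound in (b) is a variant of Saito's description of roots by the pole order
filtration \cite[Theorem 2 and Proposition 4.9]{Saito}, which is related to
work of Walther \cite{Walther}.  Saito's converse statement assumes that the
root in question does not occur away from the origin.  Passing to $v_m$ removes
this assumption, and that is how we control multiplicities.  The cohomology
calculation is due to Segal and Selby \cite{SegalSelby}, who made it for
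moduli spaces of monopoles; see also \cite{FarbWolfson}.  The discs in (c) are
Verblunsky's \cite[Section 3.1]{Simon}, and integrating over them is a familiar
device in the theory of random moments \cite{BGLR}.

We prove everything that we take from these sources.  Besides
\eqref{eq:bernstein} and textbook facts on determinants and on cohomology with
compact supports, we quote two general theorems: Kashiwara's equivalence for a
point, and Grothendieck's comparison theorem for de Rham cohomology.  Both are
stated where they are used.

Section~\ref{sec:dmodules} proves (a) and the bound in (b), and
Section~\ref{sec:cohomology} computes the cohomology group.
Section~\ref{sec:zeta} carries out (c).  The three are combined in
Section~\ref{sec:induction}, and Section~\ref{sec:examples} follows the
argument in one example.  We assume $m\geq2$ in
Sections~\ref{sec:dmodules}--\ref{sec:zeta}.

\begin{aistatement}
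This paper, including its proofs, was written by an AI system.
\end{aistatement}

\section{\texorpdfstring{$D$-modules}{D-modules} and the contribution of the
vertex}\label{sec:dmodules}

\subsection{Euler's identity and modules supported at the origin}

Put $f=f_m$ and $R=\C[x_0,\ldots,x_{2m-2}]$.  The $D[s]$-module
$\cM=R[f^{-1},s]f^s$ is the union of its submodules
\[
 \cM_k=D[s]f^{s+k},\qquad k\in\Z,
\]
and $b_m$ is the minimal polynomial of $s$ on $\cM_0/\cM_1$.  For any
$D$-module $E$, write $\partial E=\sum_i\partial_iE$.  Moving the derivatives
in an operator to the left shows that
\begin{equation}\label{eq:normal-form}
 \cM_0=R[s]f^s+\partial\cM_0.
\end{equation}
If $\phi\in R[f^{-1},s]$ is homogeneous of degree $d$ in $x$, then Euler's
identity reads
\begin{equation}\label{eq:euler}
 (ms+N+d)\,\phi f^s=\sum_i\partial_i(x_i\phi f^s).
\end{equation}

A $D$-module $E$ is \emph{supported at the origin} if the associated sheaf
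vanishes on $\C^N\setminus\{0\}$.  For such a module, Kashiwara's equivalence
\cite[Theorem 1.6.1]{HTT} says that
\[
 E=\C[\partial_0,\ldots,\partial_{N-1}]\otimes_\C E^0,
 \qquad E^0=\{u\in E:x_iu=0\text{ for all }i\}.
\]
In particular $E^0$ generates $E$, and $E=E^0\oplus\partial E$.  This has two
immediate consequences.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} A $D$-linear endomorphism of $E$ that induces zero on
$E/\partial E$ is zero.
\item\label{K2} If $E\subset E'$ are both supported at the origin, then
$E\cap\partial E'=\partial E$.
\end{enumerate}

\subsection{The determinant away from the vertex}

\begin{lemma}\label{lem:slice}
The polynomial $b_{m-1}$ divides $b_m$.  For every $k\in\Z$, the module
$b_{m-1}(s+k)\,(\cM_k/\cM_{k+1})$ is supported at the origin.
\end{lemma}

\begin{proof}
On the open set $\{x_0\neq0\}$, put $x(z)=\sum_{j=0}^{2m-2}x_jz^j$ and write
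\[
 \frac1{x(z)}=\frac1{x_0}+tz-z^2y(z),\qquad y(z)=\sum_{j\geq0}y_jz^j.
\]
Inversion modulo $z^{2m-1}$ is an involution, so
$(x_0,t,y_0,\ldots,y_{2m-4})$ identifies this open set with
$\C^*\times\C\times\C^{2m-3}$.  The definition of $y(z)$ gives
\[
 \frac{zx(z)-wx(w)}{z-w}
 =x(z)x(w)\left(\frac1{x_0}+zw\,\frac{zy(z)-wy(w)}{z-w}\right).
\]
Comparing the coefficients of $z^iw^j$ for $0\leq i,j\leq m-1$, we get
\[
 H_m(x)=L\begin{pmatrix}x_0^{-1}&0\\0&H_{m-1}(y)\end{pmatrix}L^{\mathsf T},
\]
where $L$ is lower triangular with entries $x_{i-j}$.  Thus
$f_m(x)=x_0^{2m-1}f_{m-1}(y)$.

A unit factor $u$ does not affect the $b$-function, as one sees by conjugating
operators by $u^s$.  Neither do the unused variables $x_0$ and $t$, which can be
given constant values in \eqref{eq:bernstein}.  So the minimal polynomial of $s$
on the restriction of $\cM_0/\cM_1$ to $\{x_0\neq0\}$ is $b_{m-1}$, and
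therefore $b_{m-1}\mid b_m$.

Now regard $x$ as the linear functional $X^{2m-2-j}Y^j\mapsto x_j$ on binary
forms of degree $2m-2$.  Then $H_m(x)$ is the Gram matrix of
$(F,G)\mapsto x(FG)$ on forms of degree $m-1$, so $f$ is invariant under
$SL_2(\C)$.  The orbit of $X^{2m-2}$ spans the forms of degree $2m-2$, so the
translates of $\{x_0\neq0\}$ cover $\C^N\setminus\{0\}$.  This proves the
second assertion for $k=0$.  The substitution $s\mapsto s+k$ gives it for
all $k$.
\end{proof}

\subsection{The new roots and the pole order filtration}

Set $v_m=b_m/b_{m-1}$.  For $\alpha\in\Q$, specializing $s$ to $-\alpha$ turns
$\cM$ into the $D$-module $R[f^{-1}]f^{-\alpha}$, which depends only on
$\alpha$ modulo $\Z$.  Define
\[
 \cH_\alpha=\frac{R[f^{-1}]f^{-\alpha}}{\partial\bigl(R[f^{-1}]f^{-\alpha}\bigr)},
 \qquad
 P_\alpha=\text{the image of }Rf^{-\alpha}\text{ in }\cH_\alpha.
\]
Then $\cdots\subset P_{\alpha-1}\subset P_\alpha\subset P_{\alpha+1}\subset\cdots$
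is a chain of subspaces of $\cH_\alpha$.

\begin{prop}\label{prop:vertex}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:simple} Every root of $v_m$ is simple and equals $-(N+d)/m$
for some $d\in\Z_{\geq0}$.
\item\label{item:jump} If $v_m(-\alpha)=0$, and $b_{m-1}(-\alpha-j)\neq0$ for
all integers $j\geq1$, then $P_{\alpha-1}\neq P_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E=b_{m-1}(s)(\cM_0/\cM_1)$.  The minimal polynomial of $s$ on $E$ is
$v_m$.  By Lemma~\ref{lem:slice} and \ref{K1}, the same is true on
$E/\partial E$.  Multiplication by $b_{m-1}(s)$ induces a $\C[s]$-linear
surjection
\[
 \rho:\cM_0\longrightarrow E/\partial E
\]
that kills $\partial\cM_0$.  By \eqref{eq:normal-form}, the vectors
$\rho(\phi f^s)$ with $\phi\in R$ homogeneous generate $E/\partial E$ over
$\C[s]$.  By \eqref{eq:euler}, $s$ acts on $\rho(\phi f^s)$ as the scalar
$-(N+\deg\phi)/m$.  Hence $s$ is diagonalizable with eigenvalues of this form,
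which is \ref{item:simple}.

For \ref{item:jump}, choose $\phi\in R$ homogeneous of degree $d=m\alpha-N$
with $\rho(\phi f^s)\neq0$.  Suppose that the class of $\phi f^{-\alpha}$ lies
in $P_{\alpha-1}$.  Lifting this relation to $\cM$ gives
\[
 \phi f^s\in Rf^{s+1}+\partial\cM+(s+\alpha)\eta f^s
 \qquad\text{for some }\eta\in R[f^{-1},s].
\]
After taking homogeneous components, we may assume that $\eta$ has degree $d$.
Then $(s+\alpha)\eta f^s\in\partial\cM$ by \eqref{eq:euler}.  Therefore
\begin{equation}\label{eq:exact}
 \phi f^s\in\cM_1+\partial\cM_{-k}\qquad\text{for some }k\geq1.
\end{equation}
Put
\[
 \beta(s)=\prod_{j=1}^kb_{m-1}(s-j),
 \qquad
 E'=E+\beta(s)b_{m-1}(s)\,(\cM_{-k}/\cM_1).
\]
Lemma~\ref{lem:slice}, applied to each step of the chain
$\cM_{-k}\supset\cdots\supset\cM_0\supset\cM_1$, shows that $E'$ is supported
at the origin.  By \eqref{eq:exact}, the class of
$\beta(s)b_{m-1}(s)\phi f^s$ modulo $\cM_1$ lies in $E\cap\partial E'$, which
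is $\partial E$ by \ref{K2}.  This says that
$\beta(-\alpha)\rho(\phi f^s)=0$.  But $\beta(-\alpha)\neq0$ by hypothesis, a
contradiction.
\end{proof}

\section{Rational functions and twisted cohomology}\label{sec:cohomology}

In this section we find the dimension of $\cH_\alpha$.  Varieties carry the
complex topology, and coefficients are in $\C$ unless others are shown.

\subsection{Coprime pairs of polynomials}

Let $W_g\simeq\C^{2g}$ be the space of pairs $(A,B)$ in $\C[z]$ with $B$ monic
of degree $g$ and $\deg A<g$.  The resultant $\Res(A,B)$ is the determinant of
multiplication by $A$ on $\C[z]/(B)$.  It equals the product of the values of
$A$ at the roots of $B$, counted with multiplicity.  Let $V_g\subset W_g$ be
the open set where it is nonzero.

The next lemma is well known; see \cite{CCMM,FarbWolfson}.  The proof is a
sheaf version of Vassiliev's simplicial resolution \cite{Vassiliev}.

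\begin{lemma}\label{lem:coprime}
For $g\geq1$, the group $H_c^i(V_g)$ has dimension one if $i=4g-1$ or $i=4g$,
and is zero otherwise.
\end{lemma}

\begin{proof}
For $0\leq k\leq g$, consider
\[
 W^{(k)}=\bigl\{(z_1,\ldots,z_k,A,B)\in\C^k\times W_g:\
 (z-z_1)\cdots(z-z_k)\text{ divides }A\text{ and }B\bigr\}.
\]
This variety is isomorphic to $\C^k\times W_{g-k}\simeq\C^{2g-k}$, and its
projection $\pi_k$ to $W_g$ is finite.  Let $\cF^k$ be the summand of
$\pi_{k*}\C$ on which the symmetric group $S_k$ acts by the sign.  The
alternating sums of the pullbacks that forget one $z_i$ make $\cF^\bullet$ a
complex.

An alternating function vanishes on tuples with a repeated entry.  So if $S$ is
the set of common roots of $A$ and $B$, the stalk of $\cF^\bullet$ at $(A,B)$ is
$\bigwedge^\bullet\C^S$, with differential given by exterior multiplication by
$(1,\ldots,1)$.  This complex is exact unless $S$ is empty.  Hence
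$\cF^\bullet$ resolves the extension by zero of the constant sheaf on $V_g$.

The group $H_c^*(W_g,\cF^k)$ is the sign part of $H_c^*(W^{(k)})$.  The latter
is one-dimensional and sits in degree $4g-2k$, and $S_k$ acts trivially on it
because it preserves orientation.  Thus the spectral sequence
$E_1^{k,j}=H_c^j(W_g,\cF^k)\Rightarrow H_c^{k+j}(V_g)$ has only two nonzero
terms, $E_1^{0,4g}$ and $E_1^{1,4g-2}$.  No differential joins them.
\end{proof}

\subsection{The Hankel determinant as a resultant}

Let $U=\{f_m\neq0\}\subset\C^N$.  The following description of $U$ goes back
to Kronecker.

\begin{lemma}\label{lem:kronecker}
For $(A,B)\in W_m$, expand $A/B=\sum_{j\geq0}x_jz^{-j-1}$.  Then
$f_m(x)=(-1)^{m(m-1)/2}\Res(A,B)$, and $(A,B)\mapsto(x_0,\ldots,x_{2m-1})$ is
an isomorphism $V_m\simeq U\times\C$.
\end{lemma}

\begin{proof}
For $G\in\C[z]/(B)$, let $\lambda(G)$ be the coefficient of $z^{-1}$ in $G/B$.
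Then $x_{i+j}=\lambda(z^{i+j}A)$.  So $H_m(x)$ is the product of
$(\lambda(z^{i+j}))_{0\leq i,j\leq m-1}$ and the matrix of multiplication by
$A$.  The first factor has ones on the antidiagonal and zeros above it, which
gives the formula for $f_m$.

For the inverse map, take $(x_0,\ldots,x_{2m-1})\in U\times\C$.  We require the
coefficients of $z^{-1},\ldots,z^{-m}$ in $B\sum_{j<2m}x_jz^{-j-1}$ to vanish.
This is a linear system for the lower coefficients of $B$, with invertible
matrix $H_m(x)$.  It determines $B$, and $A$ is the polynomial part of the
product.
\end{proof}

\begin{prop}[Segal--Selby]\label{prop:cohomology}
Let $\alpha\in\Q$.  Then $\dim\cH_\alpha=1$ if $\alpha$ has denominator $m$,
and $\cH_\alpha=0$ otherwise.
\end{prop}

\begin{proof}
Let $n$ be the denominator of $\alpha$, and let $\cL$ be the local system on
$U$ spanned by the branches of $f^{-\alpha}$.  By definition, $\cH_\alpha$ is
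the $N$-th cohomology of the algebraic de Rham complex
$\Omega^\bullet(U)f^{-\alpha}$.  Grothendieck's theorem \cite{Grothendieck}
states that the algebraic de Rham complex of a smooth affine variety computes
its singular cohomology.  We apply it to the cyclic cover $t^n=f$ of $U$ and
take an eigenspace of the deck group, obtaining
$\cH_\alpha\simeq H^N(U,\cL^\vee)$.  Poincar\'e duality and
Lemma~\ref{lem:kronecker} then give
\[
 \cH_\alpha^*\simeq H_c^{2m-1}(U,\cL)\simeq H_c^{2m+1}(V_m,\cL),
\]
where on $V_m$ the local system is spanned by the branches of $\Res^{-\alpha}$.

Project $V_m$ to the space of polynomials $B$.  Suppose that $B$ has distinct
roots $z_1,\ldots,z_r$ with multiplicities $m_1,\ldots,m_r$.  By the Chinese
remainder theorem, the fiber over $B$ is $(\C^*)^r\times\C^{m-r}$, with torus
coordinates $t_i=A(z_i)$, and on it $\Res=\prod_it_i^{m_i}$.  If some $m_i$ is
not divisible by $n$, then $\cL$ has nontrivial monodromy on the $i$-th factor
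$\C^*$.  By the K\"unneth formula, the fiber then has no compactly supported
cohomology with coefficients in $\cL$.  The Leray spectral sequence with compact
supports allows us to discard all such fibers.  What remains is the closed
subset
\[
 V'=\{(A,B)\in V_m:\ B=C^n\text{ for some monic }C\},
\]
so $H_c^*(V_m,\cL)\simeq H_c^*(V',\cL)$.

If $n\nmid m$, then $V'$ is empty.  If $m=ng$, write $A=A_0+CA_1$ with
$\deg A_0<g$ and $\deg A_1<m-g$.  The map $(A,C^n)\mapsto((A_0,C),A_1)$
identifies $V'$ with $V_g\times\C^{m-g}$.  Since $\Res(A,C^n)=\Res(A_0,C)^n$
and $n\alpha\in\Z$, the local system is trivial on $V'$.  Therefore
\[
 \cH_\alpha^*\simeq H_c^{2m+1}(V_g\times\C^{m-g})\simeq H_c^{2g+1}(V_g).
\]
By Lemma~\ref{lem:coprime}, this has dimension one for $g=1$ and is zero for
$g\geq2$.
\end{proof}

\section{The positive Toeplitz cone and its zeta integral}\label{sec:zeta}

\subsection{Evaluation of the integral}

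Put $c_k=x_{m-1+k}$ for $|k|\leq m-1$, and let
\[
 T_k=(c_{i-j})_{0\leq i,j\leq k-1},\qquad
 \Delta_k=\det T_k\quad(1\leq k\leq m),\qquad \Delta_0=1.
\]
Reversing the columns of $H_m$ gives $T_m$, so $\Delta_m=\pm f_m$.  We work on
the real form $\R\times\C^{m-1}$ of $\C^N$ defined by
$c_{-k}=\overline{c_k}$, where $T_m$ is Hermitian.  Let $\Omega$ be the open
cone on which $T_m$ is positive definite, that is, on which
$\Delta_1,\ldots,\Delta_m>0$.  The principal minors of order two show that
$|c_k|\leq c_0$ on $\Omega$.  Hence the Lebesgue integral
\[
 \cZ_m(s)=\int_\Omega\e^{-c_0}\Delta_m^s\dd c
\]
converges and is holomorphic for $\operatorname{Re}s>0$.

\begin{prop}\label{prop:zeta}
We have
\begin{equation}\label{eq:zeta}
 \cZ_m(s)=\Gamma(ms+N)\prod_{j=1}^{m-1}\frac{\pi}{j(s+2)-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $1\leq k\leq m-1$, and fix $c_0,\ldots,c_{k-1}$ with $T_k$ positive
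definite.  Delete the first row and the last column of $T_{k+1}$.  In the
resulting matrix $c_k$ occurs once, with cofactor $\pm\Delta_{k-1}$, and
$c_{-k}$ does not occur.  Its determinant is thus
$\pm\Delta_{k-1}(c_k-\gamma)$, with $\gamma$ independent of $c_k$.  The
Desnanot--Jacobi identity for $T_{k+1}$ now reads
\[
 \Delta_{k+1}\Delta_{k-1}=\Delta_k^2-\Delta_{k-1}^2|c_k-\gamma|^2.
\]
So $\Delta_{k+1}>0$ exactly when $c_k$ lies in the disc with center $\gamma$
and radius $r=\Delta_k/\Delta_{k-1}$.  For $\operatorname{Re}a>0$, integration
over this disc gives
\begin{equation}\label{eq:disc}
 \int\Delta_{k+1}^a\dd c_k
 =\Delta_{k-1}^a\int_0^r(r^2-t^2)^a\,2\pi t\dd t
 =\frac{\pi}{a+1}\,\Delta_k^{2a+2}\Delta_{k-1}^{-a-2}.
\end{equation}

Put $\tau=s+2$ and
\[
 I_j=\Delta_{m-j+1}^{\,j\tau-2}\,\Delta_{m-j}^{-(j-1)\tau}
 \qquad(1\leq j\leq m),
\]
so that $I_1=\Delta_m^s$ and $I_m=c_0^{m\tau-2}$.  For $j<m$, formula
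\eqref{eq:disc} with $k=m-j$ and $a=j\tau-2$ says that
\[
 \int I_j\dd c_{m-j}=\frac{\pi}{j\tau-1}\,I_{j+1}.
\]
Integrate in the order $c_{m-1},\ldots,c_1,c_0$.  The last integral is
$\int_0^\infty\e^{-c_0}c_0^{m\tau-2}\dd c_0=\Gamma(m\tau-1)$, and
$m\tau-1=ms+N$.
\end{proof}

\subsection{From poles to roots}

The next step is Bernstein's integration by parts \cite{Bernstein}.

\begin{coro}\label{cor:pole}
If $\alpha\in\cR_m$, then $b_m(-\alpha+j)=0$ for some $j\in\{0,1,2\}$.
\end{coro}

\begin{proof}
Real linear coordinates on $\R\times\C^{m-1}$ are complex linear coordinates
on $\C^N$, so $\Delta_m$ has $b$-function $b_m$ in these coordinates.  Three
applications of \eqref{eq:bernstein} give an operator $Q(s)\in D[s]$ with
\[
 b_m(s)b_m(s+1)b_m(s+2)\,\Delta_m^s=Q(s)\Delta_m^{s+3}.
\]
The function $\Delta_m$ vanishes on the boundary of $\Omega$.  Hence the
extension of $\Delta_m^{s+3}|_\Omega$ by zero has any prescribed number of
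continuous derivatives once $\operatorname{Re}s$ is large.  Also $\e^{-c_0}$
decays exponentially on $\Omega$.  For $\operatorname{Re}s\gg0$ we may
therefore integrate by parts without boundary terms, and we find
\[
 b_m(s)b_m(s+1)b_m(s+2)\,\cZ_m(s)
 =\int_\Omega\phi(c,s)\,\e^{-c_0}\Delta_m^{s+3}\dd c
\]
for some polynomial $\phi$.  The right side is holomorphic for
$\operatorname{Re}s>-3$, and so at $s=-\alpha$.  On the other hand,
\eqref{eq:zeta} has a pole there, because $N-m\alpha$ is a nonpositive integer
and the rational factor has no zeros.  One of the three polynomial factors on
the left must vanish at $-\alpha$.
\end{proof}

\section{The induction on the size of the matrix}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main-short}.  It holds for $m=1$, since $f_1$ is a
coordinate function.  Let $m\geq2$ and assume it for $m-1$.  Then all roots of
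$b_{m-1}$ have denominator less than $m$ and are greater than $-3+1/m$.

We first bound the degree of $v_m=b_m/b_{m-1}$.  Let $-\alpha$ be a root of
$v_m$.  By Proposition~\ref{prop:vertex}\ref{item:simple}, it is simple and
rational, and
\begin{equation}\label{eq:lower}
 \alpha\geq\frac Nm=2-\frac1m.
\end{equation}
For $j\geq1$ we have $-\alpha-j\leq-3+1/m$, so $b_{m-1}(-\alpha-j)\neq0$.
Proposition~\ref{prop:vertex}\ref{item:jump} gives
$P_{\alpha-1}\neq P_\alpha$.  A chain of subspaces of $\cH_\alpha$ has at most
$\dim\cH_\alpha$ strict inclusions, so $v_m$ has at most that many roots in
$-\alpha+\Z$.  Summing over $\Q/\Z$ and using
Proposition~\ref{prop:cohomology}, we obtain
\[
 \deg v_m\leq\varphi(m).
\]

Now let $\alpha\in\cR_m$.  By Corollary~\ref{cor:pole}, $-\alpha+j$ is a root
of $b_m$ for some integer $j\geq0$.  It has denominator $m$, so it is not a root
of $b_{m-1}$ and must be a root of $v_m$.  Then \eqref{eq:lower} gives
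$\alpha-j\geq2-1/m$.  Since $\alpha<3-1/m$, this forces $j=0$.

We have found $\varphi(m)$ distinct roots of $v_m$.  Hence
$v_m=\prod_{\alpha\in\cR_m}(s+\alpha)$, and \eqref{eq:main-short} holds
for $m$.
\end{proof}

\section{An example and a consistency check}\label{sec:examples}

\subsection{The step from size three to size four}

Let $m=4$, so that $N=7$.  Euler's identity confines the roots of $v_4$ to
\[
 -\tfrac74,\ -2,\ -\tfrac94,\ -\tfrac52,\ -\tfrac{11}4,\ \ldots.
\]
All of these are poles of
\[
 \cZ_4(s)=\frac{\pi^3\,\Gamma(4s+7)}{(s+1)(2s+3)(3s+5)}.
\]
Proposition~\ref{prop:cohomology} rules out the candidates with denominator $1$
or $2$, and it allows one root in each of the other two classes modulo $\Z$.
Corollary~\ref{cor:pole} selects the first candidate in each class.  Thus
$b_4(s)=b_3(s)(s+\frac74)(s+\frac94)$, in agreement with the Macaulay2
computation reported in \cite{Lin}.

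\subsection{Comparison with the real Hankel cone}

With $\tau=s+2$, the integral evaluated in \cite{Lin} equals
\[
 2^{m-1-m(m-1)\tau}(2\pi)^{m-1}\,\Gamma(\tau-1)
 \prod_{j=2}^m\frac{\Gamma(j\tau-1)}{\Gamma((j-1)\tau)}.
\]
Because $\Gamma(j\tau)=(j\tau-1)\Gamma(j\tau-1)$, this is
$2^{(m-1)(2-m\tau)}$ times \eqref{eq:zeta}.  The two real forms therefore give
the same poles.

\begin{thebibliography}{CCMM91}

\bibitem[BGLR10]{BGLR}
F. Barthe, F. Gamboa, L.-V. Lozada-Chang, and A. Rouault,
\emph{Generalized Dirichlet distributions on the ball and moments},
arXiv:1002.1544 (2010).

\bibitem[Ber72]{Bernstein}
I.~N. Bernstein,
\emph{The analytic continuation of generalized functions with respect to a
parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[Ber92]{Bertram}
A. Bertram,
\emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of
curves in projective space}, J. Differential Geom. \textbf{35} (1992),
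429--469.

\bibitem[Bro26]{Brogan}
D. Brogan,
\emph{Invariants of the singularities of secant varieties of curves},
J.~\'Ec. polytech. Math. \textbf{13} (2026), 1--39.

\bibitem[CCMM91]{CCMM}
F.~R. Cohen, R.~L. Cohen, B.~M. Mann, and R.~J. Milgram,
\emph{The topology of rational functions and divisors of surfaces},
Acta Math. \textbf{166} (1991), 163--221.

\bibitem[Doa26]{Doan}
A.-K. Doan,
\emph{Local topological zeta functions of generic symmetric and catalecticant
determinantal varieties}, arXiv:2610.23689 (2026).

\bibitem[FW15]{FarbWolfson}
B. Farb and J. Wolfson,
\emph{Topology and arithmetic of resultants, II: the resultant $=1$
hypersurface}, with an appendix by C. Cazanave, arXiv:1507.01283 (2015).

\bibitem[Gro66]{Grothendieck}
A. Grothendieck,
\emph{On the de Rham cohomology of algebraic varieties},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 95--103.

\bibitem[HTT08]{HTT}
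R. Hotta, K. Takeuchi, and T. Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory},
Progress in Mathematics, vol.~236, Birkh\"auser, 2008.

\bibitem[Lic89]{Lichtin}
B. Lichtin,
\emph{Poles of $|f(z,w)|^{2s}$ and roots of the $b$-function},
Ark. Mat. \textbf{27} (1989), 283--304.

\bibitem[Lin26]{Lin}
X. Lin,
\emph{The Bernstein--Sato polynomial of the Hankel determinant},
arXiv:2609.19763 (2026).

\bibitem[Sai07]{Saito}
M. Saito,
\emph{Multiplier ideals, $b$-function, and spectrum of a hypersurface
singularity}, Compos. Math. \textbf{143} (2007), 1050--1068.

\bibitem[SS96]{SegalSelby}
G. Segal and A. Selby,
\emph{The cohomology of the space of magnetic monopoles},
Comm. Math. Phys. \textbf{177} (1996), 775--787.

\bibitem[Sim05]{Simon}
B. Simon,
\emph{Orthogonal polynomials on the unit circle. Part 1: Classical theory},
Amer. Math. Soc. Colloq. Publ., vol.~54, 2005.

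\bibitem[Vas92]{Vassiliev}
V.~A. Vassiliev,
\emph{Complements of discriminants of smooth maps: topology and applications},
Transl. Math. Monogr., vol.~98, Amer. Math. Soc., 1992.

\bibitem[Wal05]{Walther}
U. Walther,
\emph{Bernstein--Sato polynomial versus cohomology of the Milnor fiber for
generic hyperplane arrangements}, Compos. Math. \textbf{141} (2005), 121--145.

\bibitem[Wu21]{Wu}
L. Wu,
\emph{On the comparison of nearby cycles via $b$-functions},
J. Singul. \textbf{23} (2021), 92--106.

\end{thebibliography}

\end{document}
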